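\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\He}{H^\sharp}
\newcommand{\nb}{n_{\mathrm b}}
\newcommand{\nem}{n_{\mathrm e}}
\newcommand{\pev}{\psi_{\mathrm{ev}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\arccot}{arccot}
\let\Re\relax\let\Im\relax
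\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\title{The ghost charge of every local boundary condition\\ for the Dirac Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the regularized massive Dirac Hamiltonian on a half-plane, the number of edge modes attached to a band can differ from its Chern number. The mismatch is detected by the ghost charge, a winding of the scattering amplitude at infinite energy. Jud and Tauber tabulated it for first-order boundary conditions outside some thresholds, where they suspected it to be ill-defined. We prove that it is an integer for every local, translation-invariant, self-adjoint boundary condition of any order, and we give a formula for it. Its values on conditions of order $N$ are exactly the integers from $-2N$ to $2N$. For $N=1$ the formula completes the classification and corrects several of its entries. In that case we also classify the edge modes at infinite momentum, and we find all conditions for which embedded eigenvalues add a third term to the bulk-edge relation.
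\end{abstract}

\section{Introduction}

On a lattice, the Chern number of a band equals the signed number of edge modes that leave it, whatever the boundary condition \cite{Hatsugai,GP}. In continuous media this can fail. The failure was found for shallow-water waves and for the regularized Dirac Hamiltonian in \cite{TDV}, and analyzed by scattering theory in \cite{GJT}. The missing modes show up as a winding $w_\infty$ of the scattering amplitude at infinite energy, called the ghost charge.

Jud and Tauber \cite{JT} sorted the self-adjoint first-order boundary conditions of the Dirac Hamiltonian into seven classes and computed $w_\infty$ class by class. Their main theorem \cite[Thm.~11]{JT} leaves out several threshold cases, where they did not expect $w_\infty$ to be an integer. They also left open the classification of edge modes at infinite momentum \cite[Rem.~12]{JT}.

This paper settles both questions and removes the restriction to first order in the computation of $w_\infty$. Our main result is a formula for the number of edge modes and for the ghost charge which holds for every local self-adjoint boundary condition. It shows that $w_\infty$ is always an integer, and it leads to the optimal bound $|w_\infty|\le 2N$ at order $N$. At first order it gives a classification without exceptions. Two further facts come out of it. Some entries of the table of \cite{JT} have to be changed. Moreover, the relation between Chern number, edge modes and ghost charge acquires a third term when a branch of embedded eigenvalues runs to infinity. At first order this happens only within two explicit families, at one value of the mass.

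The method is to compute the Weyl matrix of the half-line problem exactly. Its imaginary part has a sign, so the phase of the scattering amplitude has an explicit continuous determination. The winding along a path is then read from the end points, which lie on the band edge, and no expansion along the path is needed. The underlying link between Weyl functions, spectral shift and scattering phase is classical \cite{BHS,BMN}.

Several other works are close to ours. Graf and Tarantola \cite{GT} treat first-order conditions for shallow-water waves. We borrow from them the grouping of conditions by the rank of the normal derivative, and the distinction between divergent and asymptotically flat edge modes. Kellendonk and Stoiber \cite{KS} correct the bulk-edge correspondence by the winding of a von Neumann unitary, and the present Hamiltonian is among their examples. For general elliptic operators and boundary conditions of any order, Bal \cite{Bal} expresses the edge current through a bulk term, a winding of the boundary condition and two end-point terms, provided the edge spectrum escapes the gap. He also studies the range of this invariant. Our formula has a similar shape. However, \cite{KS,Bal} compute the spectral flow through a fixed energy in the gap, which is a different integer from those considered here, see Example~\ref{ex}(c).

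Section~\ref{sec:main} states the results. Section~\ref{sec:bc} deals with boundary conditions, Section~\ref{sec:scat} proves the formula and the bound, and Section~\ref{sec:class} contains the first-order classification.

\section{Setting and main results}\label{sec:main}

\subsection{The Hamiltonian and its Chern number}

For $\epsilon>0$ and $m\in\R$ consider
\[
\mathcal H=\begin{pmatrix} m+\epsilon(\partial_x^2+\partial_y^2)&\ii\partial_x+\partial_y\\ \ii\partial_x-\partial_y&-m-\epsilon(\partial_x^2+\partial_y^2)\end{pmatrix}.
\]
Rescaling lengths and energies replaces $(\epsilon,m)$ by $(1,\epsilon m)$, so we set $\epsilon=1$. We assume throughout that
\[
m\notin\{0,\tfrac12\}.
\]
This contains the range $0<m<\frac12$ of \cite{JT}. The gap closes at $m=0$, and Remark~\ref{rem:half} describes what changes at $m=\frac12$. Writing $k=k_x$, the bands are $\pm\omega_+$ with
\[
\omega_+(k,k_y)=\sqrt{k^2+k_y^2+(m-k^2-k_y^2)^2}.
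\]
The upper one has Chern number $C_+=\frac12(1+\sign m)$, see \cite[App.~A]{JT}. On the half-plane $y\geq0$, the fibre at momentum $k$ is
\begin{equation}
\He(k)=\sigma_3(\partial_y^2-\rho)+\ii\sigma_2\partial_y-k\sigma_1,\qquad \rho:=k^2-m,
\end{equation}
where the $\sigma_j$ are the Pauli matrices.

\subsection{Self-adjoint boundary conditions}

We encode the boundary values of $\psi\in H^2(\R_+,\CC^2)$ by
\[
u=\psi(0),\qquad v=\big(-\psi_1'(0),\ \psi_2'(0)+\psi_1(0)\big).
\]
Integration by parts gives Green's formula
\begin{equation}\label{eq:green}
\langle\phi,\He\psi\rangle-\langle\He\phi,\psi\rangle=u_\phi^*v_\psi-v_\phi^*u_\psi .
\end{equation}
The self-adjoint realizations of $\He(k)$ correspond to the Lagrangian planes, that is, to the two-dimensional spaces of pairs $(u,v)$ on which this form vanishes.

\begin{defn}
A local boundary condition of order $N\ge1$ is a relation
\[
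B(k)\psi(0)+\widetilde B(k)\psi'(0)=0,
\]
where $B$ and $\widetilde B$ are $2\times2$ matrix polynomials of degree at most $N$ and $N-1$. It is self-adjoint if it defines a Lagrangian plane $L(k)$ for all but finitely many real $k$.
\end{defn}

The conditions of \cite{JT} are those of order one. From now on all boundary conditions are local and self-adjoint. We write $M_V$ for the compression of a matrix $M$ to a subspace $V$, and $\Neg$ for the number of strictly negative eigenvalues.

\begin{prop}\label{prop:bc}
The plane $L(k)$ extends analytically to all real $k$. There are $r\in\{0,1,2\}$ and a finite set $\mathcal P$ such that, for $k\notin\mathcal P$, the boundary condition reads
\begin{equation}\label{eq:normal}
u\in V(k),\qquad v-\Theta(k)u\perp V(k),
\end{equation}
with $V(k)\subset\CC^2$ of dimension $r$ and $\Theta(k)$ Hermitian on $V(k)$. At $k_0\in\mathcal P$, the same number $\ell(k_0)$ of eigenvalues of $\Theta$ diverge on either side, and
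\begin{equation}\label{eq:poles}
\sum_{k_0\in\mathcal P}\ell(k_0)\le 2N-r .
\end{equation}
If $N=1$, then $V$ is constant and $\Theta(k)=\Theta_0+k\Theta_1$.
\end{prop}

We use the extended plane to define $\He(k)$ for every $k$. Let $\ell_+(k_0\pm)$ be the number of eigenvalues of $\Theta(k)$ which tend to $+\infty$ as $k\to k_0\pm$. The \emph{pole index} of the boundary condition is
\begin{equation}
I=\sum_{k_0\in\mathcal P}I(k_0),\qquad I(k_0)=\ell_+(k_0-)-\ell_+(k_0+).
\end{equation}
It vanishes at first order.

\subsection{Edge modes and scattering amplitude}

The essential spectrum of $\He(k)$ is $\{|\omega|\ge E(k)\}$, where $E(k)=\min_{k_y}\omega_+(k,k_y)$. The edge modes are the eigenvalues in the gap $|\omega|<E(k)$, counted with multiplicity. Let $n(k_0\pm)$ be the number of them which tend to $E(k_0)$ as $k\to k_0\pm$. The signed number of edge modes emerging from the upper band is
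\[
\nb=\sum_{k_0\in\R}\big(n(k_0+)-n(k_0-)\big).
\]

For the scattering problem put $R^2=k^2+\kappa^2$ and $\Omega=\{(k,\kappa):\kappa>0,\ R>R_0\}$, with $R_0$ large. At energy $\omega=\omega_+(k,\kappa)$, the bounded solutions of $\He\psi=\omega\psi$ are spanned by
\begin{equation}\label{eq:waves}
\psi_{\rm out}=\ee^{\ii\kappa y}\Big(\frac{k-\ii\kappa}{\omega+R^2-m},\,-1\Big),\qquad
\psi_{\rm in}=\overline{\psi_{\rm out}},\qquad \pev=\ee^{-py}(1,t),
\end{equation}
where
\begin{equation}\label{eq:pt}
p=\sqrt{2k^2+\kappa^2+1-2m},\qquad t=\frac{p-k}{p^2-\rho+\omega}.
\end{equation}
On $\Omega$ the quantities $p$, $p\pm k$ and $1/t$ are positive and comparable to $R$. The scattering amplitude $S(k,\kappa)$ is defined by requiring that $\psi_{\rm in}+S\psi_{\rm out}$, plus a multiple of $\pev$, satisfy the boundary condition. The sections \eqref{eq:waves} give the same $S$ as those of \cite{JT}.

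\begin{defn}[\cite{JT}]
Let $\Gamma_\delta(\lambda)$ be the path $(k,\kappa)=(-\lambda_x,\delta)/(\lambda_x^2+\delta^2)$, with $\lambda_x$ running from $-\lambda$ to $\lambda$. The ghost charge is
\[
w_\infty=\lim_{\lambda\to0+}\lim_{\delta\to0+}\frac1{2\pi\ii}\int_{\Gamma_\delta(\lambda)}S^{-1}\dd S .
\]
\end{defn}

Let $Z$ be the set of $(k,\kappa)\in\Omega$ such that $\omega_+(k,\kappa)$ is an eigenvalue of $\He(k)$. We shall see that, for large $R_0$, it consists of finitely many disjoint arcs going to infinity, each a graph over an interval of $k$, and that $S$ extends analytically across them. We call these arcs \emph{embedded branches}. A branch has sign $+1$ if $k$ increases on the way to infinity, and $-1$ otherwise. The sum of the signs is denoted by $\nem$.

\subsection{Computing anomalies: the threshold matrix}

For large $|k|$ put $\omega_0=E(k)=\sqrt{k^2+\rho^2}$, $p_0=\sqrt{2\rho+1}$ and
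\begin{equation}\label{eq:M0}
M_0(k)=\frac1{2\rho}\begin{pmatrix}p_0(\omega_0+\rho)-k&p_0k-\omega_0+\rho\\ p_0k-\omega_0+\rho&p_0(\omega_0-\rho)-k\end{pmatrix}.
\end{equation}
The \emph{threshold matrix} is the Hermitian operator $T(k)=\Theta(k)-M_0(k)_{V(k)}$. Let $\nu_\pm$ be the eventually constant value of $\Neg T(k)$ as $k\to\pm\infty$, and set
\begin{equation}
W=\nu_--\nu_++I .
\end{equation}

\begin{thm}\label{thm:main}
For every local self-adjoint boundary condition, the limit defining $w_\infty$ exists and
\[
\nb=C_+-W,\qquad w_\infty=W-\nem .
\]
In particular $w_\infty$ is an integer, and $C_+=\nb+w_\infty+\nem$.
\end{thm}

\begin{thm}\label{thm:range}
As the boundary condition ranges over those of order $N$, each of $w_\infty$ and $C_+-\nb$ takes exactly the values $-2N,-2N+1,\dots,2N$.
\end{thm}

At first order, $W$ and $\nem$ can be read from the coefficients. If $r=1$, write $V=\CC\zeta$ with $|\zeta|=1$ and $\Theta=\theta_0+\theta_1k$. If $r=2$, write
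\[
\Theta=\begin{pmatrix}a&b\\ \bar b&d\end{pmatrix},\qquad a=a_0+a_1k,\quad b=b_0+b_1k,\quad d=d_0+d_1k .
\]
The binomial series for $p_0$ and $\omega_0$ give a convergent expansion $\det T=\sum_{j\le r}D_j^\pm|k|^j$ as $k\to\pm\infty$. Let $\eta_\pm$ be the sign of the first nonzero number in the finite list $D_r^\pm,D^\pm_{r-1},\dots,D_{-14}^\pm$, with $\eta_\pm=0$ if there is none. For $r=2$, let $\tau_\pm$ be the sign of the first nonzero number among $\pm d_1,\ d_0,\ \pm1$.

\begin{thm}\label{thm:first}
For every first-order boundary condition, $W$ is given by Table~\ref{tab}. Moreover $\nem=0$, so that $w_\infty=W$, unless $m=\frac14$, $r=2$ and
\begin{equation}\label{eq:families}
\Theta=\begin{pmatrix}a&0\\0&a+2k\end{pmatrix}\qquad\text{or}\qquad\Theta=\begin{pmatrix}a&1/2\\1/2&k\end{pmatrix}.
\end{equation}
For these two families $\nem=e_+-e_-$, where $e_\pm=1$ if $a+b/(2p_0+2k)>p_0$ for large $\pm k$, and $e_\pm=0$ otherwise.
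\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|}
\hline
$r$&$W$&First coefficients of $\det T$\\ \hline\hline
$0$&$0$& (Dirichlet condition)\\ \hline
&&$D_1^\pm=\pm\theta_1-\sqrt2\,|\zeta_1|^2$\\
$1$&$\frac12(\eta_+-\eta_-)$&$D_0^\pm=\theta_0\mp\sqrt2\,\Re(\bar\zeta_1\zeta_2)$\\
&&$D_{-1}^\pm=-\mu_1^\pm|\zeta_1|^2-\mu_2^\pm|\zeta_2|^2$\\ \hline
&&$D_2^\pm=\tilde a\,d_1-|b_1|^2$\\
$2$&$\frac12\big(\tau_+(1+\eta_+)-\tau_-(1+\eta_-)\big)$&$D_1^\pm=\pm\big(\tilde a\,d_0+a_0d_1-2\Re(\bar b_1\tilde b)\big)$\\
&&$D_0^\pm=a_0d_0-|\tilde b|^2\mp(\mu_1^\pm d_1+\mu_2^\pm\tilde a)$\\ \hline
\end{tabular}
\caption{Classification of all first-order conditions. Here $\tilde a=a_1\mp\sqrt2$, $\tilde b=b_0\mp1/\sqrt2$, $\mu_1^\pm=\frac12(\sqrt2(1-m)\mp1)$ and $\mu_2^\pm=\frac14(\sqrt2\mp2)$. Further coefficients are needed only when the three listed ones vanish.}\label{tab}
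\end{table}

\begin{exmp}\label{ex}
(a) For $\psi_1=\psi_2'=0$ we have $\zeta=(0,1)$ and $\Theta=0$. The first nonzero coefficient is $D_{-1}^\pm=\frac14(\pm2-\sqrt2)$, so $w_\infty=1$.

(b) Take $m=\frac14$ and $\Theta=\diag(2k,4k)$. For $k>0$, the function $\ee^{-2ky}(1,\frac1{6k})$ is an eigenfunction with eigenvalue $3k^2-\frac14$. It enters the upper band at $k=\frac12$ and stays there. Here $W=2$ and $\nem=1$, so $\nb=-1$ and $w_\infty=1$, while $C_+=1$. Hence the relation $C_+=\nb+w_\infty$ of \cite[Lem.~9]{JT} does need the extra term.

(c) Take $\zeta=(1,0)$ and $\Theta=\theta_1k$ with $1<\theta_1<\sqrt2$. Then $w_\infty=0$ and $\nb=C_+$. By Theorem~\ref{thm:asym} below, one edge mode behaves like $(\theta_1^2-1)k^2$ as $k\to+\infty$, and no other stays above a fixed energy at either end. The net number of downward crossings of a fixed energy in the bulk gap is therefore $\nb-1$.
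\end{exmp}

\begin{rem}
We compare with Table~2 of \cite{JT}, in the arXiv version of March 2024, using its classes and parameters with $\epsilon=1$.
\begin{itemize}
\item Class $\mathfrak A_{2,4}$ has $\zeta\propto(1,-a_{11})$ and $\Theta=|\zeta_2|^2(\alpha+\beta k)$. Class $\mathfrak A_{3,4}$ has $a=\alpha_1-\beta_1k$, $b=a_{12}+\ii b_{12}k$ and $d=\beta_2k-\alpha_2$. We recover the entries for $\mathfrak A_{2,4}$ and for $\mathfrak A_{3,4}$ with $b_{12}\ne0$, as well as those for $\mathfrak A_{1,2}$ and $\mathfrak C$.
\item The thresholds left open in these two classes are $D_r^\pm=0$. There the lower-order terms decide. For instance, in $\mathfrak A_{2,4}$ with $\beta|a_{11}|^2=\sqrt2$, the ghost charge is $1$ if $\alpha|a_{11}|^2+\sqrt2\Re a_{11}$ is positive and $0$ if it is negative.
\item Several entries change. Class $\mathfrak A_{2,3}$ has $\zeta=(1,0)$ and $\Theta=\alpha-\beta k$, so $w_\infty=0$ for all $|\beta|<\sqrt2$. Class $\mathfrak B$ with $\alpha\ne0$ has $\theta_1=|\zeta_1|^2/\alpha\neq0$, so $w_\infty=\sign\alpha$ for $0<|\alpha|<1/\sqrt2$. Class $\mathfrak A_{1,4}$ with $\alpha=\beta=0$ is Example~\ref{ex}(a), the same operator as class $\mathfrak C$ with $a_2=0$. In $\mathfrak A_{3,4}$ with $b_{12}=0$, $\beta_2\ne0$ and $|\beta_1|>\sqrt2$, we find $W=\sign\beta_2-\sign\beta_1$.
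\end{itemize}
\end{rem}

\subsection{Asymptotic edge modes}

Fix a first-order condition and one end $k\to\pm\infty$. For $-1\le c\le1$ define the following operators on $V$:
\[
K(c)=\pm\Theta_1-\diag\big(\sqrt{1+c},-\sqrt{1-c}\big)_V,\qquad J=\Theta_0-\tfrac{1\pm1}2(\sigma_1)_V .
\]
Let $J^0$ be the compression of $J$ to $\ker K(0)$. Let $K^{-1}$ be the inverse of $K(0)$ on its range, extended by zero on its kernel.

\begin{thm}\label{thm:asym}
For large $\pm k$, the edge modes form finitely many branches $\omega(k)$, and $\omega(k)/E(k)$ has a limit along each of them.
\begin{enumerate}
\item The limit is $1$ for exactly $\nu_\pm-\Neg K(1)$ branches. It is $c\in(-1,1)$ for exactly $\dim\ker K(c)$ branches.
\item The finite limits of the branches $\omega(k)$ are, with multiplicity, the eigenvalues of
\[
\mathcal E=\big(\pm\tfrac12-(\tfrac12-m)(\sigma_3)_V-2JK^{-1}J\big)_{\ker J^0}.
\]
\item Exactly $\nu_\pm-\Neg K(0)-\Neg J^0-\dim\ker J^0$ branches tend to $+\infty$.
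\end{enumerate}
\end{thm}

Since $T/|k|\to K(1)$, a branch can have $\omega/E\to1$ only at a threshold $D_r^\pm=0$. This agrees with the picture, suggested in \cite{JT}, of a branch collapsing at infinity there.

\begin{rem}
The lower band needs no separate study, because $\sigma_1\He(-k)\sigma_1=-\He(k)$. This symmetry replaces $V(k)$ by $\widetilde V=\sigma_1V(-k)$ and $\Theta(k)$ by $(\sigma_1)_{\widetilde V}-\sigma_1\Theta(-k)\sigma_1$. Applied to the new condition, our theorems describe the lower band and the branches tending to $-\infty$.
\end{rem}

\section{Self-adjoint boundary conditions}\label{sec:bc}

\subsection{Normal form}

\begin{proof}[Proof of Proposition~\ref{prop:bc}]
Since $\psi'(0)=(-v_1,v_2-u_1)$, the condition takes the form $P(k)u+Q(k)v=0$ with $\deg P\le N$ and $\deg Q\le N-1$. The identity $|v+\ii u|^2-|v-\ii u|^2=4\Im u^*v$ shows that the Lagrangian planes are the graphs
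\begin{equation}\label{eq:U}
v-\ii u=U(v+\ii u),\qquad U\text{ unitary}.
\end{equation}
In our case $U=-(Q+\ii P)^{-1}(Q-\ii P)$. This is a bounded rational function on $\R$, so it extends analytically.

Let $r$ be the generic rank of $Q$. Let $\mathcal P$ be the finite set where this rank drops or where the condition does not define a Lagrangian plane. For $k\notin\mathcal P$ let $V$ be the set of first components $u$ of elements of $L$. As $L$ is Lagrangian, $V^\perp=\{v:(0,v)\in L\}=\ker Q$. Hence the projection of $v$ onto $V$ is a linear function $\Theta u$ of $u$, and $\Theta$ is Hermitian. This gives \eqref{eq:normal}, together with
\begin{equation}\label{eq:cayley}
U=(\Theta-\ii)(\Theta+\ii)^{-1}\oplus1\quad\text{on }V\oplus V^\perp .
\end{equation}
If $N=1$ then $Q$ and $V$ are constant. As $Q\Theta=-P$ on $V$, where $Q$ is injective, $\Theta$ is affine.

By \eqref{eq:cayley}, the number of diverging eigenvalues on either side of $k_0$ is $\ell(k_0)=\dim\ker(1-U(k_0))-(2-r)$. The eigenvalues of a unitary matrix depend on it in a Lipschitz way, so $|\det(\ii-\Theta)|^{-1}=O(|k-k_0|^{\ell(k_0)})$. The equations $Pu+Qv=0$ and \eqref{eq:normal} differ by an invertible left factor, so that
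\[
\det(P+zQ)=f(k)\det(z-\Theta)\qquad(z\in\CC),
\]
with $f(k)\ne0$ for $k\notin\mathcal P$. Being the coefficient of $z^r$ on the left, $f$ is a polynomial of degree at most $(2-r)N+r(N-1)=2N-r$. Taking $z=\ii$ shows that it vanishes at $k_0$ to order at least $\ell(k_0)$. This proves \eqref{eq:poles}.
\end{proof}

\subsection{A continuous phase}

For a $2\times2$ matrix $M$ put
\[
\Delta(k,M)=\det\big(M-\ii-U(k)(M+\ii)\big).
\]
It vanishes exactly when $(u,Mu)\in L(k)$ for some $u\neq0$. By \eqref{eq:cayley}, the matrix in the determinant is block triangular, and
\begin{equation}\label{eq:Delta}
\Delta(k,M)=-4\,\frac{\det(\Theta-M_V)}{\det(\Theta+\ii)}\qquad(k\notin\mathcal P).
\end{equation}
Suppose that $\Im M=(M-M^*)/2\ii\ge0$ and $\Delta\neq0$. Then the eigenvalues $\lambda_j$ of $\Theta-M_V$ are nonzero and lie in the closed lower half-plane. With $\arg\lambda_j\in[-\pi,0]$, we set
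\begin{equation}\label{eq:xi}
\xi(k,M)=-\frac1\pi\sum_{j=1}^r\arg\lambda_j-\sum_{k_0<k}I(k_0).
\end{equation}
For Hermitian $M$ the first term is $\Neg(\Theta-M_V)$.

\begin{lem}\label{lem:phase}
The function $\xi$ extends continuously to $\{(k,M):k\in\R,\ \Im M\ge0,\ \Delta\ne0\}$. Up to a continuous function of $k$ alone, $-\pi\xi$ is an argument of $\Delta$.
\end{lem}

\begin{proof}
First take $M=\ii$. The first term of \eqref{eq:xi} is then $\frac1\pi\tr\arccot\Theta$, with $\arccot\in(0,\pi)$. Since $U$ is continuous, the bounded eigenvalues of $\Theta$ have the same limits on both sides of $k_0$. An eigenvalue tending to $+\infty$ contributes $0$, and one tending to $-\infty$ contributes $1$. So this term jumps by $I(k_0)$, and $\xi(k,\ii)$ is continuous.

If $\Im M>0$ then $\Delta\neq0$ for all $k$, because $\Im u^*v=0$ on $L(k)$. On the convex set $\R\times\{\Im M>0\}$, let $\phi$ be the continuous argument of $\Delta(k,M)/\Delta(k,\ii)$ which vanishes at $M=\ii$. By \eqref{eq:Delta}, $\xi(k,M)=\xi(k,\ii)-\phi/\pi$ for $k\notin\mathcal P$, which proves the lemma on this set. Near a boundary point with $\Delta\ne0$, a local argument of $\Delta$ extends $\phi$ continuously. The extension agrees with \eqref{eq:xi}, which is continuous in $M$.
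\end{proof}

\section{The phase of the scattering amplitude}\label{sec:scat}

The spectral sets considered below are semi-algebraic, and we use two standard facts \cite{BCR}. A semi-algebraic subset of the plane with discrete vertical sections is a finite union of points and of analytic graphs over open intervals. A semi-algebraic function of one variable is piecewise monotone, so it has one-sided limits and eventually constant sign. In particular $\nu_\pm$ are well defined, and the sum defining $\nb$ is finite.

\subsection{The Weyl matrix}

The equation $\He(k)\psi=z\psi$ has a solution proportional to $\ee^{-py}$ if and only if
\begin{equation}\label{eq:char}
p^4-(2\rho+1)p^2+\rho^2+k^2-z^2=0.
\end{equation}
For $z$ outside the essential spectrum no root is purely imaginary. Two roots $p_1,p_2$ then have positive real part, and the decaying solutions form a plane depending analytically on $(k,z)$. With $s=p_1+p_2$ we have
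\begin{equation}\label{eq:s}
s^2-1=2(\rho+p_1p_2),\qquad (p_1p_2)^2=\rho^2+k^2-z^2 .
\end{equation}

\begin{lem}\label{lem:weyl}
The only edge mode of the Dirichlet condition is the simple eigenvalue $z=-k$, present for $k^2<m$. For every other $z$ outside the essential spectrum, the boundary values of the decaying solutions are the pairs $(u,M(k,z)u)$, where
\begin{equation}\label{eq:M}
M(k,z)=\frac{s\sigma_3+\sigma_1}2+\frac{(sz-k)+(sk-z)\sigma_1}{s^2-1}.
\end{equation}
One has $\Im M>0$ for $\Im z>0$. In the gap $M$ is Hermitian and $\partial_zM>0$.
\end{lem}

\begin{proof}
Suppose $s\neq1$ and put
\[
X=\frac{s+\sigma_1}2+\frac{(sz-k)\sigma_3+(sk-z)\ii\sigma_2}{s^2-1}.
\]
Then $\tr X=s$ and, by \eqref{eq:s}, $\det X=\frac{s^2-1}4-\frac{z^2-k^2}{s^2-1}=p_1p_2$. So $X$ has eigenvalues $p_1,p_2$, and $X^2=sX-p_1p_2$. Moreover $(s-\sigma_1)X=\frac12(s^2-1)+z\sigma_3+\ii k\sigma_2$. Together these give
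\[
X^2-\sigma_1X=\rho+z\sigma_3+\ii k\sigma_2 .
\]
After multiplication by $\sigma_3$, this says that $\psi=\ee^{-Xy}u$ solves $\He\psi=z\psi$ for every $u$. These are all the decaying solutions. Their second boundary value is $v=\sigma_3Xu+(0,u_1)$, which is \eqref{eq:M}.

If $s=1$ then $p_1p_2=-\rho$ and $z=\pm k$. As $p_1p_2>0$ in the gap, $k^2<m$. For $z=-k$, the decaying solutions are $f(y)(1,1)$ with $f''+f'-\rho f=0$, and those vanishing at $0$ form a line. At $z=k\ne0$ the singularity of $M$, and hence of $X$, is removable. Indeed the last term of \eqref{eq:M} acts on the two eigenspaces of $\sigma_1$ as
\[
\frac{z+k}{s+1}\qquad\text{and}\qquad\frac{z-k}{s-1}=\frac{(s+1)(\rho-p_1p_2)}{2(z+k)} .
\]
Finally \eqref{eq:green} gives $\Im(u^*Mu)=\Im z\,\|\psi\|^2$, which implies the last two claims.
\end{proof}

For $m>0$ the Dirichlet mode leaves the upper band at $k=-\sqrt m$ and joins the lower one at $k=\sqrt m$. For $m<0$ it is absent. In both cases $\nb=C_+$ for the Dirichlet condition.

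Now let $(k,\kappa)\in\Omega$, and let $z$ tend to $\omega_+(k,\kappa)$ from the upper half-plane. The roots $p_1,p_2$ tend to $p$ and $-\ii\kappa$. Hence \eqref{eq:M} with $s=p-\ii\kappa$ describes the span of $\psi_{\rm out}$ and $\pev$. Its complex conjugate, which equals $M^*$, describes the span of $\psi_{\rm in}$ and $\pev$. For large $|k|$ this expression is analytic in $(k,\kappa)$ near $\kappa=0$, where it equals $M_0(k)$. From now on we write $\Delta(k,z)$ and $\xi(k,z)$ for the values at $M=M(k,z)$, with $\Im z\geq0$.

\subsection{Zeros of the determinant}

\begin{lem}\label{lem:zeros}
\begin{enumerate}
\item On $\Omega$, the determinant $\Delta$ vanishes exactly on $Z$. The set $Z$ meets each vertical line at most once.
\item At a point of $Z$, the function $z\mapsto\Delta(k,z)$ has a simple zero.
\item At a point $\omega$ of the gap, its order is the multiplicity of $\omega$ as an eigenvalue of $\He(k)$, minus its multiplicity for the Dirichlet condition.
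\end{enumerate}
\end{lem}

\begin{proof}
On $\Omega$ the only square-integrable solutions are the multiples of $\pev$. The matrix $\Im M\ge0$ annihilates $(1,t)$, since $\pev$ is real. It is not zero, because $M_{11}-M_{22}=s$ is not real. If $(u,Mu)\in L(k)$ then $\Im u^*Mu=0$, so $u$ is a multiple of $(1,t)$. Thus $\Delta=0$ exactly on $Z$. Since $t>0$, two functions $\pev$ are never orthogonal, so they cannot be eigenfunctions of the same $\He(k)$ at different energies. This proves 1.

For 2 and 3, choose near $z=\omega$ an analytic basis of the plane of solutions described by $M$. Let $\psi_x$ be the solution with coordinates $x\in\CC^2$, with boundary values $(u,v)$. Define matrices by $G(z)x=v-\ii u-U(v+\ii u)$ and $G_D(z)x=u$, so that $\Delta=\det G/\det G_D$. The eigenfunctions at $\omega$ are the $\psi_x$ with $x\in\ker G(\omega)$.

Suppose that such an $x$ satisfies $G'(\omega)x=G(\omega)x'$ for some $x'$. Then $\varphi=\partial_z\psi_x-\psi_{x'}$ satisfies the boundary condition, grows at most polynomially, and $(\He-\omega)\varphi=\psi_x$. As $\psi_x$ decays exponentially, \eqref{eq:green} gives $\|\psi_x\|^2=0$. Hence $G'(\omega)$ induces a bijection from the kernel of $G(\omega)$ to its cokernel, and $\det G$ vanishes to order $\dim\ker G(\omega)$. The same argument applies to $G_D$. On $\Omega$ the Dirichlet condition has no eigenvalue, since $\pev(0)\ne0$.
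\end{proof}

By part 1, $Z$ is a finite union of points and of analytic graphs along which $R$ is monotone. After enlarging $R_0$, only disjoint arcs on which $R$ increases from $R_0$ to infinity remain. These are the embedded branches.

When $z$ passes above a real point $\omega$ from left to right, $\arg(z-\omega)$ decreases by $\pi$. By Lemma~\ref{lem:phase} we obtain the following rule:
\begin{equation}\label{eq:jump}
\xi(k,\omega+0)-\xi(k,\omega-0)=\text{order of }\Delta(k,\cdot)\text{ at }\omega .
\end{equation}

\subsection{Counting edge modes}

We prove the first identity of Theorem~\ref{thm:main}. Put $\xi_0(k)=\lim_{\omega\uparrow E(k)}\xi(k,\omega)$. For large $|k|$, the operator $\Theta-M(k,\omega)_V$ decreases strictly to $T(k)$ as $\omega\uparrow E(k)$. Just below the band it therefore has $\Neg T(k)$ negative eigenvalues, even when $T(k)$ is singular. Hence
\begin{equation}\label{eq:ends}
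\xi_0(-\infty)=\nu_-,\qquad\xi_0(+\infty)=\nu_+-I .
\end{equation}

Fix $k_0\in\R$. Choose $\omega$ in the gap such that $[\omega,E(k_0))$ contains no eigenvalue of $\He(k_0)$, and none for the Dirichlet condition. Near $k_0$ the function $\xi(k,\omega)$ is continuous and integer-valued, hence constant. Since $L(k)$ and the plane of decaying solutions are continuous, the eigenvalues in $(\omega,E(k))$ can accumulate only at $E(k_0)$ as $k\to k_0$. By \eqref{eq:jump} and Lemma~\ref{lem:zeros}, for small $\pm(k-k_0)>0$,
\[
\xi_0(k)=\xi(k_0,\omega)+n(k_0\pm)-n_D(k_0\pm),
\]
where $n_D$ refers to the Dirichlet condition. Thus $\xi_0$ is a step function whose jumps add up to $\nb-C_+$. With \eqref{eq:ends} this gives $\nb-C_+=-W$.

\subsection{Winding at infinity}

We turn to the second identity. Put $g_D=\det(\psi_{\rm out}(0),\pev(0))$. By \eqref{eq:waves}, $g_D=1+O(R^{-2})$, and $g_D$ is real at $\kappa=0$. Cramer's rule and \eqref{eq:Delta} give, on $\Omega\setminus Z$,
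\begin{equation}\label{eq:S}
S=-\frac{\Delta(k,M^*)}{\Delta(k,M)}\,\frac{\overline{g_D}}{g_D}=-\ee^{2\pi\ii\xi}\;\frac{\overline{g_D}}{g_D}.
\end{equation}
Near an embedded branch of energy $\omega(k)$, Lemma~\ref{lem:zeros} gives $\Delta=(z-\omega(k))\widetilde\Delta$ with $\widetilde\Delta$ analytic and nonzero. So $S$ extends analytically across the branch, and $\xi$ is continuous there apart from a jump of $+1$ in the direction of increasing $\kappa$.

The branches cut $\Omega$ into sectors. Let $\chi$ be the function which is constant on each sector, vanishes next to the positive $k$-axis, and has the same jumps as $\xi$. A counter-clockwise crossing of a branch goes from below to above if its sign is $+1$, and from above to below otherwise. Hence $\chi=\nem$ next to the negative $k$-axis. For small $\lambda$ and $\delta$ the path $\Gamma_\delta(\lambda)$ lies in $\Omega$. The function $\xi-\chi-\frac1\pi\arg g_D$, with the principal argument, is continuous on $\Omega$. So \eqref{eq:S} gives
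\begin{equation}\label{eq:wind}
\frac1{2\pi\ii}\int_{\Gamma_\delta(\lambda)}S^{-1}\dd S=\Big[\xi-\chi-\tfrac1\pi\arg g_D\Big]_{\rm start}^{\rm end}.
\end{equation}
As $\delta\to0$, the start tends to $(1/\lambda,0)$ and the end to $(-1/\lambda,0)$.

It remains to find the limit of $\xi$ at these points. For large $\pm k$ and small complex $\kappa$, write
\[
\Delta\big(k,\omega_+(k,\kappa)\big)=\kappa^{j_\pm}\Delta_\pm(k,\kappa),
\]
with $\Delta_\pm$ analytic and $\Delta_\pm(\cdot,0)\not\equiv0$. The function $\Delta_\pm(\cdot,0)$ is algebraic, so it has no zero for large $\pm k$. Locally the half-plane $\Im z\geq0$ corresponds to $0\le\arg\kappa\le\frac\pi2$, with the band at $\arg\kappa=0$ and the gap at $\arg\kappa=\frac\pi2$. By Lemma~\ref{lem:phase}, the limit of $\xi$ from the band is therefore $\xi_0+\frac12j_\pm$. For all small $\lambda$, the limit of \eqref{eq:wind} as $\delta\to0$ thus has the same value, namely
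\begin{equation}\label{eq:wj}
w_\infty=W-\nem+\tfrac12(j_--j_+).
\end{equation}

Finally we show that $j_+=j_-$. The Taylor coefficients of $\Delta$ in $\kappa$ are the same rational functions of $k,p_0,\omega_0$ at both ends. So it suffices to continue the positive square roots $p_0,\omega_0$ analytically from one end to the other. The function $\omega_0$ is analytic near the whole real axis, and so is $p_0$ if $m<\frac12$. If $m>\frac12$, then $p_0$ has two real branch points, and passing just above one and just below the other leads back to the positive root. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The range of the ghost charge}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Since $0\le\nu_\pm\le r$ and $|I(k_0)|\le\ell(k_0)$, the bound $|W|\le2N$ follows from \eqref{eq:poles}.

To bound $w_\infty$, let $e_\pm$ and $e(k_0\pm)$ count the embedded branches which go to infinity as $k\to\pm\infty$ and as $k\to k_0\pm$. By Lemma~\ref{lem:zeros} each of these numbers is $0$ or $1$. Theorem~\ref{thm:main} reads
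\begin{equation}\label{eq:split}
w_\infty=(\nu_-+e_-)-(\nu_++e_+)+\sum_{k_0}\Big((\ell_+-e)(k_0-)-(\ell_+-e)(k_0+)\Big).
\end{equation}
On an embedded branch $u=(1,t)\in V$ and $v=(p,1-pt)$, so $u^*\Theta u=p(1-t^2)+t\to+\infty$. Therefore $e(k_0\pm)=1$ forces $k_0\in\mathcal P$ and $\ell_+(k_0\pm)\ge1$. It follows that $0\le(\ell_+-e)(k_0\pm)\le\ell(k_0)$.

Suppose next that $e_\pm=1$, and let $\omega>\omega_0$ be the embedded eigenvalue. Let $\psi_0$ be the bounded solution at energy $\omega_0$ with $\psi_0(0)=u$. By \eqref{eq:waves} at $\kappa=0$,
\[
\psi_0=\alpha\,\ee^{-p_0y}(1,t_0)+\beta\,(t_1,-1),
\]
where $t_0,t_1,\beta=O(1/|k|)$ and $\alpha=1+O(k^{-2})$. Green's formula gives
\[
u^*Tu=(\omega-\omega_0)\langle\psi_0,\pev\rangle=(\omega-\omega_0)\Big(\alpha\,\frac{1+t_0t}{p_0+p}+\beta\,\frac{t_1-t}p\Big).
\]
This is positive for large $|k|$, because $p_0<p$ and $\beta(t_1-t)=O(k^{-2})$. So $\nu_\pm\le r-1$ in this case, and $0\le\nu_\pm+e_\pm\le r$ in all cases. Now \eqref{eq:split} and \eqref{eq:poles} give $|w_\infty|\le2N$.

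To reach all values take $r=2$, $\Theta_{12}=\ii$ and
\[
\Theta_{jj}=2c_{j0}k+\sum_{l=1}^{N-1}\frac{c_{jl}}{l-k}\qquad(j=1,2),
\]
with $c_{jl}\in\{0,\pm1\}$ and $c_{20}\ne0$. Clearing denominators in $v=\Theta u$ gives a condition of order $N$. There is no embedded branch, since $\Theta_{11}+\ii t=p$ is impossible. As $T/|k|\to\diag(\pm2c_{10}-\sqrt2,\pm2c_{20})$, we have $\nu_--\nu_+=c_{10}+c_{20}$. Also $I(l)=c_{1l}+c_{2l}$. Hence $w_\infty=W=\sum_{j,l}c_{jl}$, which can be any integer in $[-2N,2N]$.
\end{proof}

\section{Anomaly classification at first order}\label{sec:class}

Here $I=0$. We first evaluate $\nu_\pm$ and then determine the embedded branches, which together prove Theorem~\ref{thm:first}. The last subsection proves Theorem~\ref{thm:asym}.

\subsection{Signs of the threshold matrix}

Insert $p_0=\sqrt2\big(|k|+\frac{1-2m}{4|k|}\big)+O(|k|^{-3})$ and $\omega_0-\rho=\frac12+O(k^{-2})$ into \eqref{eq:M0}. As $k\to\pm\infty$,
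\[
M_0=\begin{pmatrix}\sqrt2|k|+\mu_1^\pm/|k|+O(|k|^{-3})&\pm1/\sqrt2+O(k^{-2})\\ \pm1/\sqrt2+O(k^{-2})&\mu_2^\pm/|k|+O(|k|^{-3})\end{pmatrix}.
\]
This gives the coefficients in Table~\ref{tab}. For $r=2$ it also shows that $\tau_\pm$ is the eventual sign of $T_{22}$.

Next we show that $\eta_\pm$ is the eventual sign of $\det T$. Using $\omega_0^2=k^2+\rho^2$, one finds $\det M_0=-(M_0)_{12}$. Hence, for $r=2$,
\begin{equation}\label{eq:detT}
\det T=\det\Theta-d\,(M_0)_{11}-a\,(M_0)_{22}+(2\Re b-1)(M_0)_{12}.
\end{equation}
For both $r=1$ and $r=2$, the function $F=2\rho\det T$ is thus a polynomial in $k,p_0,\omega_0$, and it is $O(k^4)$ for every choice of signs of $p_0$ and $\omega_0$. Its germ at $\pm\infty$ is integral over $\CC[k]$. It has at most four conjugates, all obtained by such changes of sign. If the germ is not zero, the product of its conjugates is a nonzero polynomial. Then $|F|\ge C|k|^{-12}$ for some $C>0$, so that $D_j^\pm\ne0$ for some $j\ge-14$.

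Since $j_+=j_-$, the determinant of $T$ vanishes identically at both ends or at neither. For $r=2$ we also know that $T\neq0$. So $\dim\ker T$ is the same at both ends, and $W=\nu_--\nu_+$ is half the signature of $T$ at $+\infty$ minus half its signature at $-\infty$. The signature is $\eta_\pm$ for $r=1$ and $\tau_\pm(1+\eta_\pm)$ for $r=2$. This proves Table~\ref{tab}.

\begin{rem}\label{rem:half}
In the proof of Theorem~\ref{thm:main}, the assumption $m\ne\frac12$ served only to show that $j_+=j_-$. For $m=\frac12$ the formula $\nb=C_+-W$ and equation \eqref{eq:wj} remain valid, but the last term of \eqref{eq:wj} can be nonzero. Take the second-order condition with $r=2$, $a=0$, $d=-1/k$ and constant $b$ such that $2\Re b=|b|^2=1+\sqrt2$. Here $p_0=\sqrt2|k|$, and \eqref{eq:detT} vanishes identically for $k>0$ but not for $k<0$. Thus $j_+>0=j_-$.
\end{rem}

\subsection{Embedded branches}

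Suppose that there is an embedded branch. Along it $t>0$ and $t\to0$, and the constant space $V$ contains all the vectors $(1,t)$. So $r=2$, and the boundary condition for $\pev$ is
\begin{equation}\label{eq:emb}
a+bt=p,\qquad\bar b+dt=1-pt .
\end{equation}
The two rows of $\He\pev=\omega\pev$ are $p^2-\rho-(p+k)t=\omega$ and $(p-k)/t-p^2+\rho=\omega$. Eliminating $\omega$ gives
\begin{equation}\label{eq:F}
F_1F_2=1-4m,\qquad F_1=2(p+k)-\frac1t,\qquad F_2=2(p-k)-t .
\end{equation}

The first equation of \eqref{eq:emb} shows that $b$ is real and that $|k|\to\infty$. The second shows that $b$ is bounded, since $pt$ and $kt$ are. So $b$ is a real constant and $p=a_1k+O(1)$. As $p>p_0$, we get $|a_1|\ge\sqrt2$. Moreover
\begin{equation}\label{eq:h}
h:=a+d=\frac{1-b}t-bt .
\end{equation}
The right-hand side is not constant along the branch, so $k$ is an affine function of $h$. Consequently $k$, $p$, $F_1$ and $F_2$ are fixed linear combinations of $t^{-1}$, $1$ and $t$. We may compare their coefficients, as $t$ takes infinitely many values.

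Since $F_2\to\infty$, equation \eqref{eq:F} forces $F_1=\gamma't$ for a constant $\gamma'$. This means $2(a+k)=t^{-1}+(\gamma'-2b)t$. The left-hand side is affine in $h$, and comparison with \eqref{eq:h} gives
\begin{equation}\label{eq:gamma}
b\ne1,\qquad a+d=2(1-b)(a+k),\qquad\gamma'=\frac{b(1-2b)}{1-b}.
\end{equation}

\paragraph{Case $m\neq\frac14$.} Then $F_2=\gamma/t$ with $\gamma\gamma'=1-4m$, so that
\[
4k=\frac{1-\gamma}t-(1-\gamma')t,\qquad4p=\frac{1+\gamma}t+(1+\gamma')t .
\]
Hence $a_1=(1+\gamma)/(1-\gamma)$, and $|a_1|\ge\sqrt2$ becomes $(\gamma-3)^2\le8$. Since $k$ is affine in $h$, we also have $(1-\gamma')(1-b)=b(1-\gamma)$. By \eqref{eq:gamma} this is
\[
2b^2+(\gamma-3)b+1=0.
\]
As $b$ is real, $(\gamma-3)^2\ge8$. So equality holds, $b=\pm1/\sqrt2$ and $\gamma'=-1$. Using $(1+\gamma)^2=2(1-\gamma)^2$ and $1-2m=\frac12(1-\gamma)$, we find
\[
\kappa^2=p^2-2k^2-1+2m=-\tfrac12t^2<0,
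\]
a contradiction. There is no embedded branch.

\paragraph{Case $m=\frac14$.} Then $\gamma'=0$, so $b\in\{0,\frac12\}$, and \eqref{eq:gamma} gives the two families \eqref{eq:families}. Conversely, for this mass \eqref{eq:F} gives $t=1/(2p+2k)$ on all of $\Omega$. For both families, the second equation of \eqref{eq:emb} then holds whenever the first does. The first reads $a=p-b/(2p+2k)$, and its right-hand side increases to infinity with $p$. It has a solution $p>p_0$ if and only if $a+b/(2p_0+2k)>p_0$. This completes the proof of Theorem~\ref{thm:first}.\qed

\subsection{Edge modes at infinite momentum}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The ordered edge modes are semi-algebraic functions of $k$, so the limits exist. For large $\pm k$ there is no Dirichlet mode. By \eqref{eq:jump}, if $z$ lies in the gap and is not an eigenvalue, then
\begin{equation}\label{eq:count}
\#\{\text{edge modes above }z\}=\nu_\pm-\Neg\big(\Theta-M(k,z)_V\big).
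\end{equation}

Take $z=cE(k)\sim ck^2$ with $|c|<1$. By \eqref{eq:char}, $s/|k|\to\sqrt{1+c}+\sqrt{1-c}$. Then \eqref{eq:M} gives $(\Theta-M_V)/|k|\to K(c)$. For all but finitely many $c$, it follows that exactly $\nu_\pm-\Neg K(c)$ branches have $\lim\omega/E>c$. Since $K$ is continuous and strictly decreasing, $\Neg K$ jumps by $\dim\ker K(c)$ at $c$, and it tends to $\Neg K(1)$ as $c\uparrow1$. This proves 1.

Now fix $z\in\R$. By \eqref{eq:s}, $s=2|k|+(\frac12-m)/|k|+O(|k|^{-3})$, and therefore
\[
\Theta-M_V=|k|K(0)+J+\frac1{2|k|}\Big(\pm\tfrac12-(\tfrac12-m)(\sigma_3)_V-z\Big)+O(k^{-2}).
\]
We take two Schur complements. The first eliminates the range of $K(0)$, where the block is $|k|K(0)+O(1)$. The second eliminates the range of $J^0$, where the block is $J^0+O(|k|^{-1})$ and the coupling to $\ker J^0$ is $O(|k|^{-1})$. What remains on $\ker J^0$ is $(\mathcal E-z)/(2|k|)+O(k^{-2})$. Hence, for $z$ outside the spectrum of $\mathcal E$ and large $\pm k$,
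\[
\Neg(\Theta-M_V)=\Neg K(0)+\Neg J^0+\Neg(\mathcal E-z).
\]
Inserting this into \eqref{eq:count} and varying $z$ proves 2. Taking $z$ large proves 3.
\end{proof}

\end{document}
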